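\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\K{\mathbb K}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ot{\otimes}
\newcommand\hot{\mathbin{\hat\otimes}}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cc{\mathfrak c}
\newcommand\ray[1]{{\underline{#1}}}

\begin{document}
\title[Orthogonality preserving transformations on idempotents]
{Orthogonality preserving transformations on rank-one idempotents:\\
A non-bijective, one-directional version of Moln\'ar's theorem}
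\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the transformations between the sets of rank-one idempotents
of two Banach spaces which preserve orthogonality in one direction and
satisfy a completeness condition. Neither injectivity nor surjectivity is
assumed. The condition is automatic for spaces of equal finite dimension,
and in infinite dimensions it cannot be omitted even for bijections. This
strengthens theorems of Moln\'ar and \v Semrl and gives a non-bijective
Uhlhorn-type theorem for indefinite inner product spaces. The proof rests
on an extension theorem for maps from the rank-one idempotent matrices
over a division ring into an arbitrary ring.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

According to Wigner's theorem, a bijection of the rays of a complex Hilbert
space that preserves transition probabilities comes from a unitary or an
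antiunitary operator. Uhlhorn \cite{Uhlhorn} showed that from dimension 3
on it is enough to preserve orthogonality in both directions. Moln\'ar
\cite{Molnar} carried this over to indefinite inner product spaces by means
of a theorem on Banach spaces. Let $I_1(X)$ be the set of rank-one
idempotents in the algebra $B(X)$ of bounded linear operators on a real or
complex Banach space $X$ with $\dim X\ge3$. His theorem says that every
bijection $\phi$ of $I_1(X)$ satisfying
\[
PQ=0\Longleftrightarrow\phi(P)\phi(Q)=0
\]
is a similarity, implemented by a bounded linear or conjugate-linear
operator or, if $X$ is complex and finite dimensional, by a semilinear one.

This theorem has been improved several times by \v Semrl. In \cite{Semrl04}
he gave a short proof based on projective geometry, together with a
non-bijective version for zero product preserving maps on matrices. In
\cite{Semrl05} he replaced zero products by the relation of
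\emph{orthogonality},
\[
P\perp Q\quad\Longleftrightarrow\quad PQ=QP=0,
\]
whose preservation is a weaker requirement. He described the
\emph{injective} orthogonality preserving maps in finite dimensions
\cite[Theorem 2.3]{Semrl05} (see \cite{Semrl06} for matrices over division
rings), and the \emph{bijections} that preserve orthogonality in
\emph{both directions} in infinite dimensions \cite[Theorem 2.4]{Semrl05}.
As far as we know, these are the strongest results available. For recent
work on bijections preserving this and related relations see \cite{PP}, and
for a recent application see \cite{AABC}.

More is known about self-adjoint projections. Pankov and Vetterlein
\cite{PV} proved that in finite dimensions Uhlhorn's theorem holds for
arbitrary maps preserving orthogonality in one direction. \v Semrl
\cite{Semrl21} extended this to separable Hilbert spaces, assuming only
that one complete orthogonal system is mapped onto another. Both proofs
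depend on Gleason's theorem and thus on positivity, which is not available
for general idempotents. Our aim is to obtain a theorem of the same
strength for idempotents on arbitrary Banach spaces.

We write $X'$ for the dual of $X$ and $P'$ for the adjoint of $P$. We say
that $\phi$ \emph{preserves orthogonality} if $P\perp Q$ implies
$\phi(P)\perp\phi(Q)$. An \emph{orthogonal system} is a set of mutually
orthogonal rank-one idempotents, and it is \emph{maximal} if it is
contained in no larger one. A subset of $I_1(X)$ is \emph{complete} if the
ranges of its elements span a dense subspace and their kernels have
intersection $\{0\}$. Thus complete orthogonal systems correspond to
Markushevich bases. They are maximal, and they exist, for instance, in all
separable Banach spaces and in all Hilbert spaces.

Our main result is the following.

\begin{mainthm}
Let $X,Y$ be Banach spaces, both real or both complex, with $\dim X\ge3$.
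Let $\phi:I_1(X)\to I_1(Y)$ be any transformation such that
\[
PQ=QP=0\Longrightarrow\phi(P)\phi(Q)=\phi(Q)\phi(P)=0
\]
for all $P,Q\in I_1(X)$. Suppose that one of the following conditions holds.
\begin{itemize}
\item[(A)] The image of some orthogonal system is complete.
\item[(B)] The range of $\phi$ is complete, and the image of every maximal
orthogonal system is a maximal orthogonal system.
\end{itemize}

If $X$ is real, or complex and infinite dimensional, then either
\begin{equation}\label{E:1}
\phi(P)=APA^{-1}\qquad(P\in I_1(X))
\end{equation}
with a bijective bounded linear or conjugate-linear operator $A:X\to Y$, or
\begin{equation}\label{E:2}
\phi(P)=AP'A^{-1}\qquad(P\in I_1(X))
\end{equation}
with a bijective bounded linear or conjugate-linear operator $A:X'\to Y$.

If $X$ is complex and of finite dimension $n$, then $\dim Y=n$. Identifying
operators with matrices, there are an invertible matrix $A$ and a field
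endomorphism $h$ of $\C$, applied entrywise, such that either
\begin{equation}\label{E:3}
\phi(P)=Ah(P)A^{-1}\qquad(P\in I_1(X))
\end{equation}
or
\begin{equation}\label{E:4}
\phi(P)=Ah(P)^tA^{-1}\qquad(P\in I_1(X)).
\end{equation}

If $\dim Y\le\dim X<\infty$, then condition {\rm(A)} holds automatically.
\end{mainthm}

Condition (A) is modelled on \cite{Semrl21} and concerns a single
orthogonal system. Condition (B) also covers the spaces which have no
complete orthogonal system. It is satisfied by every map of the form
\eqref{E:1} and, if $X$ is reflexive, by every map of the form \eqref{E:2}.

We use neither the fundamental theorem of projective geometry nor
Ovchinnikov's theorem \cite{Ovchinnikov}, on which \cite{Molnar} is based.
Their place is taken by the next result. Here $D$ is a division ring and
$I_1(D^n)$ is the set of rank-one idempotents in the matrix ring $M_n(D)$.

\begin{theorem}\label{T:ring}
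Let $D$ be a division ring, $n\ge3$, and $R$ a unital ring. Suppose that
$\phi:I_1(D^n)\to R$ sends any $n$ mutually orthogonal rank-one idempotents
to mutually orthogonal idempotents with sum $1$. Then there are a ring
homomorphism $\Phi_1:M_n(D)\to R$ and a ring antihomomorphism
$\Phi_2:M_n(D)\to R$, whose ranges annihilate each other, such that
\[
\phi(P)=\Phi_1(P)+\Phi_2(P)\qquad(P\in I_1(D^n)).
\]
\end{theorem}

This can be viewed as an algebraic counterpart of Dye's theorem \cite{Dye}
on orthoisomorphisms of projection lattices. The closest results we know of
concern scalar-valued maps: Mushtari's Gleason-type theorem for idempotent
matrices over prime fields \cite{Mushtari}, and the theorem of Ben-Zvi, Ma
and Reyes \cite{BMR} that idempotent matrices of size at least 3 admit no
Kochen--Specker coloring.

Theorem~\ref{T:ring} applies, for example, to every orthogonality
preserving map from $I_1(D^n)$ into the idempotent $nk\times nk$ matrices
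of rank $k$ over another division ring. For $k=1$ it removes the
injectivity assumption from the finite dimensional theorem of \v Semrl,
with no restriction on the division rings.

\begin{corollary}\label{C:matrix}
Let $D,\Delta$ be division rings and $n\ge3$. Every orthogonality
preserving transformation $\phi:I_1(D^n)\to I_1(\Delta^n)$ is of the form
\eqref{E:3} with a unital homomorphism $h:D\to\Delta$, or of the form
\eqref{E:4} with a unital antihomomorphism $h:D\to\Delta$, where
$A\in M_n(\Delta)$ is invertible. In particular, $\phi$ is injective and
preserves orthogonality in both directions.
\end{corollary}

The surjective case of our second corollary contains the main theorem of
\cite{Molnar} and \cite[Theorem 2.4]{Semrl05}.

\begin{corollary}\label{C:both}
Let $X,Y$ be as in the Main Theorem and let $\phi:I_1(X)\to I_1(Y)$
preserve orthogonality in both directions. If $\phi$ is surjective, or if
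its range contains a complete orthogonal system, then the conclusions of
the Main Theorem hold. If, in addition, $PQ=0$ implies $\phi(P)\phi(Q)=0$,
then the forms \eqref{E:2} and \eqref{E:4} do not occur.
\end{corollary}

We turn to indefinite inner product spaces. Let $H$ be a Hilbert space with
inner product $(\cdot\,|\,\cdot)$, let $\eta\in B(H)$ be invertible, and put
$(x,y)_\eta=(\eta x\,|\,y)$. As in \cite{Molnar}, $\ray x$ is the ray
generated by a nonzero vector $x$, the set of all rays is $\ray H$, and
$\ray x\cdot_\eta\ray y=0$ means that $(x,y)_\eta=0$. The next statement is
\cite[Corollary 2]{Molnar} with bijectivity replaced by the requirement
that two suitable families of rays be attained. Its point is the infinite
dimensional case.

\begin{corollary}\label{C:uhl}
Let $H$ be a real or complex Hilbert space with $\dim H\ge3$, and let
$T:\ray H\to\ray H$ be a transformation such that
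\[
T\ray x\cdot_\eta T\ray y=0\Longleftrightarrow\ray x\cdot_\eta\ray y=0
\qquad(\ray x,\ray y\in\ray H).
\]
Suppose that the range of $T$ contains the rays of two families $(u_i)$ and
$(v_i)$, each spanning a dense subspace, with $(u_i,v_j)_\eta=\delta_{ij}$.
Then there is an invertible bounded linear or conjugate-linear operator $U$
on $H$ such that $T\ray x=\ray{Ux}$ for all $x\ne0$.
\end{corollary}

Finally, we show that the conditions of the Main Theorem cannot be relaxed
in the obvious ways. Let $\cc$ be the cardinality of the continuum.

\begin{proposition}\label{P:sharp}
Over either scalar field, each of the following properties is possessed by
a transformation $\phi:I_1(H)\to I_1(H)$ which is neither of the form
\eqref{E:1} nor of the form \eqref{E:2}.
\begin{itemize}
\item[(i)] $H=\ell_2$, $\phi$ is bijective, and $PQ=0$ implies
$\phi(P)\phi(Q)=0$.
\item[(ii)] $H=\ell_2$, $\phi$ preserves zero products in both directions,
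its range is complete, and it maps some complete orthogonal system onto a
maximal one.
\item[(iii)] $H=\ell_2(\cc)$, $\phi$ preserves zero products in both
directions, and it maps every maximal orthogonal system onto a maximal one.
\end{itemize}
\end{proposition}

\begin{remark}
By (i), bijectivity is no substitute for (A) or (B). By (ii), ``complete''
cannot be weakened to ``maximal'' in (A), nor ``every'' to ``some'' in (B).
By (iii), the completeness of the range cannot be dropped from (B). The
restriction on the dimension is also needed. In dimension 2 the only
rank-one idempotent orthogonal to $P$ is $I-P$, so the pairs $\{P,I-P\}$
can be permuted at will.
\end{remark}

\section{Proofs}

We begin with the algebraic part. Columns $x,y$ of length $n$ form a right
vector space over $D$, and rows $f,g$ form a left one. Thus $fx\in D$ and
$xf\in M_n(D)$. The elements of $I_1(D^n)$ are the matrices $xf$ with
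$fx=1$. Every orthogonal system extends to one with $n$ elements, and the
sum of the latter is $I$. In particular, the map $\phi$ of
Theorem~\ref{T:ring} is idempotent-valued and preserves orthogonality. Put
\[
\cN=\{xg: gx=0\}.
\]
The key observation is that when a rank-one idempotent is moved with its
range or its kernel fixed, the increment of $\phi$ depends only on the
increment of the argument.

\begin{lemma}
Under the assumptions of Theorem~\ref{T:ring} there is a map
$\lambda:\cN\to R$ such that
\begin{equation}\label{E:incr}
\phi(Q)-\phi(P)=\lambda(Q-P)
\end{equation}
whenever $P,Q\in I_1(D^n)$ have the same range or the same kernel.
Moreover, $\lambda(xg)$ is additive in $g$ for fixed $x$, and additive in
$x$ for fixed $g$, subject to $gx=0$.
\end{lemma}

\begin{proof}
Fix nonzero $x,g$ with $gx=0$. Suppose that $fx=gy=1$ and $fy=0$. Then
\[
xf\perp yg,\qquad x(f+g)\perp(y-x)g,
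\]
and these two pairs of rank-one idempotents have the same sum. Hence the
same $n-2$ idempotents complete both pairs to orthogonal systems with $n$
elements. By our assumption the images of the two pairs have the same sum,
that is,
\begin{equation}\label{E:swap}
\phi(x(f+g))-\phi(xf)=\phi(yg)-\phi((y-x)g).
\end{equation}
Denote the left-hand side by $\alpha(f)$. It is defined for all $f$ with
$fx=1$, and we claim that it is constant.

Let $f_1x=f_2x=1$. If $f_2-f_1\notin Dg$, then $f_1,f_2,g$ are linearly
independent, so there is $y$ with $f_1y=f_2y=0$ and $gy=1$. By
\eqref{E:swap} we get $\alpha(f_1)=\alpha(f_2)$. If $f_2-f_1\in Dg$, we use
$n\ge3$ to choose a row $k\notin Dg$ with $kx=0$. The previous case gives
$\alpha(f_1)=\alpha(f_1+k)=\alpha(f_2)$.

The constant does not change if $x,g$ are replaced by $xc,c^{-1}g$, as we
see on replacing $f$ by $c^{-1}f$. So we may denote it by $\lambda(xg)$, and
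we put $\lambda(0)=0$. Every $y$ with $gy=1$ is independent of $x$ and hence
admits an $f$ with $fx=1$, $fy=0$. Therefore the right-hand side of
\eqref{E:swap} equals $\lambda(xg)$ for all such $y$. This proves both cases
of \eqref{E:incr}. Additivity in $g$ follows by applying \eqref{E:incr} to
$xf$, $x(f+g_1)$ and $x(f+g_1+g_2)$. Additivity in $x$ follows in the same
way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ring}]
For a basis $e_1,\dots,e_n$ of columns with dual basis $f_1,\dots,f_n$, put
\[
E_{ij}(a)=e_iaf_j,\quad E_i=E_{ii}(1),\quad p_i=\phi(E_i),\quad
\ell_{ij}(a)=\lambda(E_{ij}(a))\ \ (i\ne j).
\]
The $p_i$ are mutually orthogonal idempotents with sum 1, and the
$\ell_{ij}$ are additive. Throughout the proof $i,j,k$ are distinct indices.

\smallskip
\emph{Step 1. Relations valid for every basis.}
By the Lemma, $\phi(E_i+E_{ij}(a))=p_i+\ell_{ij}(a)$. Since
$E_i+E_{ij}(a)\perp E_k$, we have
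\begin{equation}\label{E:p}
p_k\ell_{ij}(a)=\ell_{ij}(a)p_k=0.
\end{equation}
Both $E_i+E_{ij}(a)$ and $E_i+E_{ij}(a)+E_{ik}(b)$ are orthogonal to
$E_j-E_{ij}(a)$. Applying $\phi$ and subtracting, we get
$\ell_{ik}(b)(p_j-\ell_{ij}(a))=0$. Likewise, $E_j+E_{ij}(a)$ and
$E_j+E_{ij}(a)+E_{kj}(b)$ are orthogonal to $E_i-E_{ij}(a)$, so
$\ell_{kj}(b)(p_i-\ell_{ij}(a))=0$. In view of \eqref{E:p},
\begin{equation}\label{E:zero}
\ell_{ik}(b)\ell_{ij}(a)=0,\qquad \ell_{kj}(b)\ell_{ij}(a)=0.
\end{equation}

As the basis is arbitrary, the first equality says that
$\lambda(xg)\lambda(xg_1)=0$ whenever $g,g_1$ are independent rows
annihilating $x$. We may also use $g+g_1$ in place of $g_1$. Subtracting,
we obtain
\begin{equation}\label{E:square}
\lambda(N)^2=0\qquad(N\in\cN).
\end{equation}

Write $\ell=\ell_{ij}(a)$. Since $p_i+\ell$ is an idempotent and $\ell^2=0$,
we have $p_i\ell+\ell p_i=\ell$, whence $p_i\ell p_i=0$. The element
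$p_j+\ell=\phi(E_j+E_{ij}(a))$ is also an idempotent, so $p_j\ell p_j=0$.
Together with \eqref{E:p} this gives $\ell_{ij}(a)=u_{ij}(a)+v_{ij}(a)$,
where
\[
u_{ij}(a)=p_i\ell_{ij}(a)p_j,\qquad v_{ij}(a)=p_j\ell_{ij}(a)p_i.
\]
Next, $E_i+E_{ij}(a)+E_{ik}(ab)\perp E_k-E_{jk}(b)$. Hence the product of
\[
p_i+\ell_{ij}(a)+\ell_{ik}(ab)\quad\text{and}\quad p_k-\ell_{jk}(b)
\]
is zero in either order. Using \eqref{E:p} and \eqref{E:zero} we find
\begin{equation}\label{E:mult}
\begin{aligned}
u_{ik}(ab)&=\ell_{ij}(a)\ell_{jk}(b)=u_{ij}(a)u_{jk}(b),\\
v_{ik}(ab)&=\ell_{jk}(b)\ell_{ij}(a)=v_{jk}(b)v_{ij}(a).
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{E:jordan}
\ell_{ik}(ab)=\ell_{ij}(a)\ell_{jk}(b)+\ell_{jk}(b)\ell_{ij}(a).
\end{equation}

\smallskip
\emph{Step 2. Construction of $\Phi_1$ and $\Phi_2$.}
We fix one basis and use the matrix unit technique of Jacobson and Rickart
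\cite{JR}. By \eqref{E:mult},
\[
u_{ij}(a)u_{ji}(b)=u_{ik}(1)u_{kj}(a)u_{ji}(b)=u_{ik}(1)u_{ki}(ab).
\]
Taking $a=1$, we see that $u_{ii}(c):=u_{ik}(1)u_{ki}(c)$ does not depend on
$k$. Thus $u_{ij}(a)u_{ji}(b)=u_{ii}(ab)$. Furthermore,
\begin{align*}
u_{ii}(a)u_{ij}(b)&=u_{ik}(1)u_{kj}(ab)=u_{ij}(ab),\\
u_{ji}(a)u_{ii}(b)&=u_{jk}(a)u_{ki}(b)=u_{ji}(ab),\\
u_{ii}(a)u_{ii}(b)&=u_{ik}(a)u_{ki}(b)=u_{ii}(ab).
\end{align*}
Since $u_{rs}(a)\in p_rRp_s$ for all $r,s$, the formula
\[
\Phi_1\Bigl(\sum_{r,s}E_{rs}(a_{rs})\Bigr)=\sum_{r,s}u_{rs}(a_{rs})
\]
defines a ring homomorphism. The same argument in the opposite ring of $R$
gives an antihomomorphism $\Phi_2$ with $\Phi_2(E_{ij}(a))=v_{ij}(a)$ and
$\Phi_2(E_i)\in p_iRp_i$.

The ranges of $\Phi_1$ and $\Phi_2$ are generated by the off-diagonal $u$'s
and $v$'s, respectively. By \eqref{E:zero},
\begin{align*}
u_{ij}(a)v_{kj}(b)&=p_i\ell_{ij}(a)\ell_{kj}(b)p_k=0,\\
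v_{ik}(b)u_{ij}(a)&=p_k\ell_{ik}(b)\ell_{ij}(a)p_j=0.
\end{align*}
Writing $u_{ij}(a)=u_{ik}(a)u_{kj}(1)$, we deduce that also
$u_{ij}(a)v_{ij}(b)=v_{ij}(b)u_{ij}(a)=0$. All other mixed products of
generators vanish because the $p_r$ are orthogonal. So the two ranges
annihilate each other. Consequently, the additive map $\Phi=\Phi_1+\Phi_2$
satisfies
\begin{equation}\label{E:Phi}
\Phi(MN+NM)=\Phi(M)\Phi(N)+\Phi(N)\Phi(M),\qquad
\Phi(E_{ij}(a))=\ell_{ij}(a).
\end{equation}

\smallskip
\emph{Step 3. We have $\Phi(E_i)=p_i$.}
The idempotents $E_i+E_{ij}(1)=e_i(f_i+f_j)$ and
$E_j+E_{ji}(1)=e_j(f_i+f_j)$ have the same kernel. The difference of their
images is $s+t$, where $s=p_j-p_i$ and $t=\ell_{ji}(1)-\ell_{ij}(1)$. By
\eqref{E:incr} and \eqref{E:square} we have $(s+t)^2=0$. Since
$t\in p_iRp_j+p_jRp_i$, we have $st+ts=0$. Also $s^2=p_i+p_j$, while
$t^2=-\Phi(E_i+E_j)$ by \eqref{E:square} and \eqref{E:Phi}. Thus
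$p_i+p_j=\Phi(E_i)+\Phi(E_j)$, and multiplication by $p_i$ gives the claim.

\smallskip
\emph{Step 4. We have $\phi=\Phi$ on $I_1(D^n)$.}
Call a basis \emph{good} if $\lambda$ and $\Phi$ agree on all the matrices
$E_{rs}(a)$, $r\ne s$, associated with it. The basis fixed in Step 2 is
good, and permuting or rescaling the vectors of a good basis gives a good
basis.

Now take a good basis and replace $e_j$ by $e_j+e_ic$, so that $f_i$ is
replaced by $f_i-cf_j$. Denote the new matrices by $\tilde E_{rs}(a)$. We
have $\tilde E_{rs}(a)=E_{rs}(a)$ if $r\ne j$ and $s\ne i$, and
\[
\tilde E_{ki}(a)=E_{ki}(a)-E_{kj}(ac),\qquad
\tilde E_{jk}(a)=E_{jk}(a)+E_{ik}(ca).
\]
By the additivity in the Lemma, $\lambda$ and $\Phi$ agree on these
matrices. The only remaining ones are
\[
\tilde E_{ji}(a)=\tilde E_{jk}(a)\tilde E_{ki}(1)
+\tilde E_{ki}(1)\tilde E_{jk}(a).
\]
On these they agree by \eqref{E:Phi} and by \eqref{E:jordan} applied to the
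new basis. So the new basis is good. By Gaussian elimination every basis is
good. Each nonzero element of $\cN$ equals $E_{12}(1)$ for some basis, and
hence $\lambda=\Phi$ on $\cN$.

It follows from \eqref{E:incr} that $\phi-\Phi$ takes equal values at
idempotents with a common range or a common kernel. Given
$xf,yg\in I_1(D^n)$, one of the rows $f,g,f+g$, call it $m$, satisfies
$mx\ne0$ and $my\ne0$. In the sequence
\[
xf,\quad x(mx)^{-1}m,\quad y(my)^{-1}m,\quad yg
\]
neighbors have a common range or kernel. Therefore $\phi-\Phi$ is constant,
and by Step 3 it is zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:matrix}]
Any $n$ mutually orthogonal elements of $I_1(\Delta^n)$ have sum $I$, so
Theorem~\ref{T:ring} applies. A rank-one idempotent $\phi(P)$ is the sum of
the orthogonal idempotents $\Phi_1(P)$ and $\Phi_2(P)$, so one of these is
zero. As $M_n(D)$ is simple, one of $\Phi_1,\Phi_2$ vanishes. The other one,
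call it $\Phi$, is unital and injective.

Let $E_{rs}$ be the standard matrix units. The matrices $\Phi(E_{rs})$ in
the multiplicative case, and $\Phi(E_{sr})$ in the antimultiplicative case,
form a full system of matrix units in $M_n(\Delta)$. After a similarity we
may assume that it is the standard one. For $a\in D$ the matrix $\Phi(aI)$
commutes with all these matrix units, so it equals $h(a)I$ for some
$h(a)\in\Delta$. The assertion follows.
\end{proof}

We now pass to Banach spaces over the field $\K$ of real or complex
numbers. For $x\in X$ and $f\in X'$ we write $\la x,f\ra=f(x)$, and $x\ot f$
is the operator $z\mapsto\la z,f\ra x$. For idempotents, $P\le E$ means that
$PE=EP=P$, and we put $I_1(E)=\{P\in I_1(X):P\le E\}$. If $E$ has finite rank
$n$, then $EB(X)E$ is isomorphic to $M_n(\K)$, and $I_1(E)$ corresponds to
$I_1(\K^n)$. We shall use the fact that for any two finite rank idempotents
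$E_1,E_2$ there is a finite rank idempotent $E$ with $E_1,E_2\le E$
\cite[Lemma]{Molnar}. Observe also that a finite orthogonal system is
maximal exactly when its sum is $I$, and that $\phi$ is injective on every
orthogonal system.

\begin{proof}[Proof of the Main Theorem]
In case (A), let $\cM_0$ be an orthogonal system with complete image. Then
$\phi(\cM_0)$ is maximal. So is $\cM_0$, since $\phi$ preserves
orthogonality.

Let $\dim X=n<\infty$. In both cases some orthogonal system with $n$
elements has maximal image, so $\dim Y=n$. The conclusion follows from
Corollary~\ref{C:matrix}, because the identity is the only field
endomorphism of $\R$. If we only know that $\dim Y\le n$, then the image of
an orthogonal system with $n$ elements must have sum $I$, and (A) holds.

From now on $X$ is infinite dimensional. As in \cite{Molnar} and
\cite{Semrl21}, we first treat finite dimensional blocks. In case (A), let
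$\cE$ be the set of all finite sums of at least three distinct elements of
$\cM_0$. In case (B), let $\cE$ be the set of all idempotents of finite rank
at least 3. Put $\cS=\bigcup_{E\in\cE}I_1(E)$. In both cases the following
hold, the last one by Zorn's lemma in case (B).
\begin{itemize}
\item $\cE$ is directed upward and the ranks of its elements are unbounded.
\item $\phi(\cS)$ is complete.
\item Each $E\in\cE$ is a sum $E_1+\dots+E_n$ of distinct elements of an
orthogonal system $\cM$ for which $\phi(\cM)$ is maximal.
\end{itemize}
For each $E$ we fix such a representation and put $F_E=\sum_i\phi(E_i)$.

\smallskip
\emph{Step 1. Compressions of $\phi$.}
Let $E\in\cE$ and $F=F_E$. We claim that
\begin{equation}\label{E:compr}
\phi(P)\phi(Q)=\phi(P)F\phi(Q)\qquad(P,Q\in I_1(E)).
\end{equation}
Write $\phi(P)=y_1\ot g_1$ and $\phi(Q)=y_2\ot g_2$, and put $y=(I-F)y_2$,
$g=(I-F)'g_1$. Then $\phi(R)y=0$ and $\phi(R)'g=0$ for all $R\in\cM$. This
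is clear if $R$ is one of the $E_i$. Any other $R\in\cM$ is orthogonal to
$P$, $Q$ and all the $E_i$, so that $\phi(R)$ is orthogonal to $\phi(P)$,
$\phi(Q)$ and $F$. If $\la y,g\ra$ were nonzero, a multiple of $y\ot g$ would
be a rank-one idempotent orthogonal to all of $\phi(\cM)$, contrary to
maximality. Hence $\la(I-F)y_2,g_1\ra=\la y,g\ra=0$, which is
\eqref{E:compr}.

Define $\phi_E(P)=F\phi(P)F$ for $P\in I_1(E)$. By \eqref{E:compr},
\[
\phi_E(P)\phi_E(Q)=F\phi(P)\phi(Q)F,\qquad
\phi(P)\phi_E(P)\phi(P)=\phi(P).
\]
So $\phi_E$ maps $I_1(E)$ into $I_1(F)$ and preserves orthogonality. Since
$E$ and $F$ have the same rank, Corollary~\ref{C:matrix} shows that $\phi_E$
extends to an injective ring homomorphism or antihomomorphism
$\Phi_E:EB(X)E\to FB(Y)F$.

\smallskip
\emph{Step 2. We have $\phi=\phi_E$ on $I_1(E)$.}
Given $P_1\in I_1(E)$, write $E=P_1+\dots+P_n$ with mutually orthogonal
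rank-one summands, and put
\[
C=\sum_i\phi(P_i)-\sum_i\phi(E_i).
\]
Let $R_1,R_2\in\cS$ and choose $G\in\cE$ with $E,R_1,R_2\le G$. By
\eqref{E:compr} for $G$, we have
$\phi(R_1)\phi(Q)\phi(R_2)=\phi(R_1)\Phi_G(Q)\phi(R_2)$ for all
$Q\in I_1(G)$. As $\Phi_G$ is additive, it follows that
$\phi(R_1)C\phi(R_2)=0$. The completeness of $\phi(\cS)$ now gives $C=0$.
Hence $\phi(P_1)\le F_E$, which proves the claim.

Choose $P,Q\in I_1(E)$ with $PQ=0\ne QP$. Then $\Phi_E$ is multiplicative if
and only if $\phi(P)\phi(Q)=0$. Moreover, $I_1(E)$ generates $EB(X)E$ as a
ring. So for $E\le G$ the maps $\Phi_E$ and $\Phi_G$ are of the same type,
and $\Phi_G$ extends $\Phi_E$. We obtain a single homomorphism or
antihomomorphism
\[
\Phi:\bigcup_{E\in\cE}EB(X)E\to B(Y)
\]
which agrees with $\phi$ on $\cS$.

\smallskip
\emph{Step 3. The form of $\phi$ on $\cS$.}
We treat the two types together. If $\Phi$ is a homomorphism, put $Z=X$ and
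$W=X'$. Otherwise put $Z=X'$ and $W=X$, and identify each operator on $X$
with its adjoint acting on $Z$. In both cases $\Phi$ is now a homomorphism.
Let $[z,w]$ be the natural pairing of $Z$ and $W$, and let $z\ot w$ be the
operator $u\mapsto[u,w]z$ on $Z$. Then $I_1(X)$ consists of the operators
$z\ot w$ with $[z,w]=1$.

The union of the ranges of the operators $E\in\cE$ is a subspace of $X$,
and the union of the ranges of their adjoints is a subspace of $X'$. Denote
these subspaces by $Z_0\subset Z$ and $W_0\subset W$, in the appropriate
order. They are infinite dimensional and the pairing between them is
nondegenerate. The domain of $\Phi$ is spanned by the operators $z\ot w$
with $z\in Z_0$, $w\in W_0$, and $\cS$ consists of those with $[z,w]=1$.

Fix $P_0=z_0\ot w_0\in\cS$ and write $\phi(P_0)=y_0\ot g_0$. Since
$\Phi(tP_0)=\phi(P_0)\Phi(tP_0)\phi(P_0)$, we have
$\Phi(tP_0)=h(t)\phi(P_0)$ for a field endomorphism $h$ of $\K$. Define
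$A_0:Z_0\to Y$ and $B_0:W_0\to Y'$ by
\[
A_0z=\Phi(z\ot w_0)y_0,\qquad B_0w=\Phi(z_0\ot w)'g_0.
\]
These maps are $h$-semilinear, that is, they are additive and take
multiplication by $t$ to multiplication by $h(t)$. From
$z\ot w=(z\ot w_0)P_0(z_0\ot w)$ and $(z_0\ot w)(z\ot w_0)=[z,w]P_0$ we get
\[
\Phi(z\ot w)=A_0z\ot B_0w,\qquad\la A_0z,B_0w\ra=h([z,w])
\qquad(z\in Z_0,\ w\in W_0).
\]
Since $\phi(\cS)$ is complete, $A_0(Z_0)$ spans a dense subspace of $Y$, and
$B_0(W_0)$ separates the points of $Y$.

\smallskip
\emph{Step 4. The form of $\phi$ on $I_1(X)$.}
Let $z\ot w\in I_1(X)$ be arbitrary and write $\phi(z\ot w)=y\ot g$. Put
$K=\{v\in W_0:[z,v]=0\}$, which is infinite dimensional. Let $L$ consist of
those $v\in K$ which, as functionals on $Z_0$, are scalar multiples of $w$.
Then $\dim L\le1$. If $v\in K\setminus L$, there is $u\in Z_0$ with $[u,w]=0$
and $[u,v]=1$. The idempotent $u\ot v$ belongs to $\cS$ and is orthogonal to
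$z\ot w$. Hence $A_0u\ot B_0v\perp y\ot g$, and $\la y,B_0v\ra=0$. Every
element of $L$ is a difference of two elements of $K\setminus L$, so this
equality holds on all of $K$.

The $h$-semilinear functional $v\mapsto\la y,B_0v\ra$ on $W_0$ is nonzero and
vanishes on $K$. So there is $v_1\in W_0$ with $[z,v_1]=1$, and from
$v-[z,v]v_1\in K$ we obtain
\[
\la y,B_0v\ra=c\,h([z,v])\qquad(v\in W_0)
\]
with $c=\la y,B_0v_1\ra\ne0$. Interchanging the roles of the two factors, we
find in the same way that $w$ does not vanish on $Z_0$, and that
$\la A_0u,g\ra=d\,h([u,w])$ for all $u\in Z_0$, with some $d\ne0$.

Every nonzero $z\in Z$ and every nonzero $w\in W$ occurs in some element of
$I_1(X)$. Therefore there are maps $A:Z\to Y$ and $B:W\to Y'$ such that
\[
\la Az,B_0v\ra=h([z,v]),\qquad\la A_0u,Bw\ra=h([u,w])
\qquad(u\in Z_0,\ v\in W_0),
\]
and such that $\phi(z\ot w)$ is a nonzero multiple of $Az\ot Bw$ whenever
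$[z,w]=1$. The displayed equalities determine $Az$ and $Bw$ uniquely. Hence
$A$ and $B$ are $h$-semilinear and extend $A_0$ and $B_0$.

Suppose that $z,w$ are nonzero and $[z,w]=0$. Pick $u\in Z$ with $[u,w]=1$.
As $z,u$ are independent, there is $v\in W$ with $[z,v]=1$ and $[u,v]=0$.
Then $z\ot v\perp u\ot w$, and applying $\phi$ we get $\la Az,Bw\ra=0$. For
arbitrary $z$ and $w\ne0$, choose $u\in Z_0$ with $[u,w]=1$ and apply this to
$z-[z,w]u$. The result is
\begin{equation}\label{E:pair}
\la Az,Bw\ra=h([z,w])\qquad(z\in Z,\ w\in W).
\end{equation}
In particular, $\phi(z\ot w)=Az\ot Bw$ on $I_1(X)$.

\smallskip
\emph{Step 5. Continuity and surjectivity.}
We use a classical argument going back to Kakutani and Mackey \cite{KM}.
Take an infinite orthogonal system $z_k\ot w_k$, $k\ge1$. If $h$ were
unbounded on every neighborhood of 0, we could choose scalars $t_k$ with
$|t_k|\,\|z_k\|\le2^{-k}$ and $|h(t_k)|>k\|Bw_k\|$. For $z=\sum_kt_kz_k$,
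formula \eqref{E:pair} would give
\[
k\|Bw_k\|<|h(t_k)|=|\la Az,Bw_k\ra|\le\|Az\|\,\|Bw_k\|\qquad(k\ge1),
\]
which is impossible. So the additive map $h$ is bounded near 0 and hence
continuous. Thus it is the identity or the conjugation.

Since $B(W)$ separates the points of $Y$ and $A(Z)$ is dense in $Y$, it
follows from \eqref{E:pair} that $A$ and $B$ have closed graphs. So they are
bounded. Moreover,
\[
\|z\|=\sup_{\|w\|\le1}|[z,w]|\le\|B\|\,\|Az\|\qquad(z\in Z).
\]
Hence $A$ is injective with closed range, and therefore bijective. Finally,
for $P=z\ot w\in I_1(X)$ and $u\in Z$ we have
\[
\phi(P)Au=\la Au,Bw\ra Az=h([u,w])Az=APu.
\]
This is \eqref{E:1} if $Z=X$, and \eqref{E:2} if $Z=X'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:both}]
If the range contains a complete orthogonal system, choose one preimage of
each of its elements. These form an orthogonal system, so (A) holds. If
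$\phi$ is surjective, then its range is complete. Moreover, if
$\phi(P)$ is orthogonal to all elements of $\phi(\cM)$, then $P$ is
orthogonal to all elements of $\cM$. So (B) holds. The last assertion
follows by considering $P,Q$ with $PQ=0\ne QP$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:uhl}]
We pass from rays to idempotents as in \cite{Molnar}. For $(x,y)_\eta\ne0$
define
\[
P_{x,y}z=\frac{(z,y)_\eta}{(x,y)_\eta}\,x\qquad(z\in H).
\]
As $\eta$ is invertible, every element of $I_1(H)$ is of this form for a
unique pair of rays $\ray x,\ray y$. Also, $P_{x,y}P_{x_1,y_1}=0$ exactly when
$(x_1,y)_\eta=0$. Replacing $\ray x,\ray y$ by $T\ray x,T\ray y$ therefore
defines a map $\phi:I_1(H)\to I_1(H)$ which preserves zero products in both
directions. Its range contains the complete orthogonal system
$\{P_{u_i,v_i}\}$. By Corollary~\ref{C:both}, $\phi$ is of the form
\eqref{E:1} or \eqref{E:3}. Comparing ranges we get $T\ray x=\ray{Ux}$, where
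$Ux=Ax$ in the first case and $Ux=Ah(x)$ in the second.

It remains to identify $h$ in the second case. Choose $x_1,x_2,y_1,y_2$ with
$(x_i,y_j)_\eta=\delta_{ij}$. Then $(Ux_i,Uy_j)_\eta=c_i\delta_{ij}$ with
$c_i\ne0$. Since $(x_1+tx_2,\bar ty_1-y_2)_\eta=0$, we have
$c_1\overline{h(\bar t)}=c_2h(t)$ for all $t\in\C$. Taking $t=1$ gives
$c_1=c_2$. Thus $h$ maps $\R$ into itself and is the identity there. So $h$
is the identity or the conjugation, and $U$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:sharp}]
On a Hilbert space, the maps \eqref{E:1} and \eqref{E:2} are surjective and
preserve orthogonality in both directions. Each of our examples violates
one of these two properties.

(i) We take the Hilbert space tensor product $H\hot H\cong H$ as the target
space. Let $\cP$ consist of the orthogonal projections onto the vectors
$(1,t,t^2,\dots)$, $0\le t\le1/2$. Call $P,Q$ \emph{linked} if $PQ=0$ or
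$QP=0$. No two elements of $\cP$ are linked. Every $Q\in I_1(H)$ is linked
to only finitely many elements of $\cP$, because a nonzero power series
with square summable coefficients has finitely many zeros in $[0,1/2]$.

Let $R_\xi$ be the orthogonal projection onto a nonzero vector $\xi\in H$.
Given $Q\in I_1(H)$ and finitely many elements of $I_1(H\hot H)$, the
rank-one idempotent $Q\hot R_\xi$ is orthogonal to all of them whenever
$\xi$ lies in a certain subspace of finite codimension. Hence there are
$\cc$ such idempotents.

Enumerate $\cP$, $I_1(H)\setminus\cP$ and $I_1(H\hot H)$ as $(P_\alpha)$,
$(Q_\alpha)$ and $(S_\alpha)$, $\alpha<\cc$, without repetitions. We define
$\phi$ by transfinite recursion, never using a value twice. To begin with,
we send two elements of $\cP$ to a pair of orthogonal idempotents. At stage
$\alpha$ we do the following.
\begin{itemize}
\item We give arbitrary unused values to $P_\alpha$ and to the elements of
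$\cP$ linked to $Q_\alpha$, as far as they have no value yet.
\item We let $\phi(Q_\alpha)$ be an unused idempotent $Q_\alpha\hot R_\xi$
orthogonal to the images of all elements of $\cP$ linked to $Q_\alpha$.
\item If $S_\alpha$ is still unused, we assign it to an element of $\cP$
which has no value yet.
\end{itemize}
Each stage makes finitely many assignments. So fewer than $\cc$ have been
made at any time, and all the choices are possible. The resulting map is a
bijection.

Suppose that $PQ=0$. If neither factor is in $\cP$, then $\phi(P)\phi(Q)=0$
because of the tensor product form of the values. Otherwise exactly one
factor is in $\cP$, and $\phi(P)\perp\phi(Q)$ by construction. Our initial
choice shows that $\phi$ does not preserve orthogonality in both directions.

For the other two examples, fix a representation $P=x_P\ot f_P$ of each
$P\in I_1(H)$. We take $H\oplus\K\cong H$ as the target space and define
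\[
\phi(P)=(x_P,a_P)\ot(f_P,b_P)
\]
with scalars satisfying $a_Pb_P=0$. Such a map omits the value
$(0,1)\ot(0,1)$. Moreover, $\phi(Q)\phi(P)=0$ if and only if
$\la x_P,f_Q\ra+a_Pb_Q=0$.

(ii) Let $E_k=e_k\ot e_k^*$ be the coordinate projections, represented in
this way, and let $P_*$ be an idempotent such that all coordinates of
$x_{P_*}$ are positive. Put $b_{E_k}=1$ for all $k$ and $a_{P_*}=1$, and let
all other scalars be zero. The product $a_Pb_Q$ is nonzero only for $P=P_*$
and $Q=E_k$, and then it equals 1 and $\la x_P,f_Q\ra>0$. So zero products
are preserved in both directions. The functionals $(e_k^*,1)$ separate the
points of $H\oplus\K$, and hence $\{\phi(E_k)\}$ is maximal. Together with
$\phi(P_*)$ it forms a complete set.

(iii) Both $H$ and $I_1(H)$ have cardinality $\cc$. Enumerate them as
$(z_\alpha)$ and $(P_\alpha)$, $\alpha<\cc$. Put $a_P=0$ for all $P$, so that
zero products are preserved in both directions, and choose
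\[
b_{P_\alpha}\notin\{\la z_\gamma,f_{P_\alpha}\ra:\gamma\le\alpha\}.
\]
Let $\cM$ be a maximal orthogonal system. It has cardinality $\cc$, for
otherwise some coordinate projection would be orthogonal to all of it.
Suppose that an idempotent $(z,t)\ot(g,s)$ is orthogonal to all of
$\phi(\cM)$. Then
\[
\la z,f_P\ra+tb_P=0,\qquad\la x_P,g\ra=0\qquad(P\in\cM).
\]
If $t\ne0$, then $-z/t=z_\gamma$ for some $\gamma$. As $\cM$ contains some
$P_\alpha$ with $\alpha\ge\gamma$, this contradicts the choice of
$b_{P_\alpha}$. If $t=0$, then $z\ot g$ is a rank-one idempotent orthogonal
to all of $\cM$, which is again a contradiction. Hence $\phi(\cM)$ is
maximal.
\end{proof}

\end{document}
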